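\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\scF}{\mathcal{F}}
\newcommand{\hF}{\widehat{\mathcal{F}}}
\newcommand{\scG}{\mathcal{G}}
\newcommand{\scR}{\mathcal{R}}
\newcommand{\scX}{\mathcal{X}}
\newcommand{\fu}{\mathfrak{u}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Rees}{Rees}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}

\title[The Loewy filtration and its multiplicative hull]
{The Loewy filtration and its multiplicative hull:\\ a counterexample and a correction}
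\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The main theorem of a paper of Codogni and Dervan asserts that the Loewy filtration of a polarised variety is admissible. We show that this is false: on a blow-up of $\pr^1\times\pr^1$, multiplicativity fails for every polarisation. We give a short proof of all the other assertions of the theorem, and of the whole theorem for the smallest multiplicative filtration containing the Loewy filtration. The latter filtration is moreover finitely generated. In particular, the Loewy filtration defines a test configuration whenever it is admissible.
\end{abstract}

\maketitle

A K-polystable variety $(X,L)$ is expected to have reductive automorphism group. To approach this algebraically, one would like to turn the unipotent radical of $\Aut(X,L)$ into a degeneration of $(X,L)$, or, in the language of Witt Nystr\"om \cite{DWN} and Sz\'ekelyhidi \cite{GS}, into an admissible filtration of the co-ordinate ring.

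Codogni and Dervan proposed to use the \emph{Loewy filtration}, which on each $H^0(X,L^k)$ is the radical series for the action of $\Aut(X,L)$. Their main theorem \cite[Theorem 0.1]{CD} states that this filtration is always admissible and equivariant, and that it is trivial exactly when the group is reductive. Admissibility includes multiplicativity, and their argument for this property is not valid. They published a corrigendum \cite{CD2}, and Ito, citing it, records that multiplicativity is an open question, even for $\Q$-Fano varieties \cite[Remark 2.7]{Ito}.

Our first result answers this question. It shows that \emph{the theorem is false as stated}, so that no proof of it at full strength can exist.

\begin{theorem}\label{intro_examples}
The Loewy filtration is not multiplicative, and hence not admissible, for the following varieties:
\begin{itemize}
\item[(i)] a smooth rational surface $S$, with any polarisation;
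\item[(ii)] the products $S\times\pr^r$, with any polarisation;
\item[(iii)] an orbifold del Pezzo surface of degree $5$, with any positive multiple of the anti-canonical polarisation;
\item[(iv)] a smooth Fano threefold of Picard rank one, with any polarisation.
\end{itemize}
\end{theorem}

Multiplicativity is the only assertion that fails, and the least change that restores it preserves all the others. We call the smallest multiplicative filtration containing the Loewy filtration its \emph{multiplicative hull}.

\begin{theorem}\label{intro_main}
Let $(X,L)$ be a polarised variety, with Loewy filtration $\scF$.
\begin{itemize}
\item[(i)] The multiplicative hull $\hF$ is admissible and finitely generated.
\item[(ii)] $\scF$ satisfies every condition for admissibility other than multiplicativity.
\item[(iii)] Both filtrations are $\Aut(X,L)$-equivariant, and each is trivial precisely when $\Aut(X,L)$ is reductive.
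\end{itemize}
\end{theorem}

Thus the statement of Codogni and Dervan holds in full for $\hF$, and $\hF=\scF$ on every variety for which their statement is true. This has an immediate consequence.

\begin{corollary}\label{intro_cor}
If the Loewy filtration is multiplicative, then it is admissible and finitely generated.
\end{corollary}

The corollary applies to all the examples of \cite[Section 3]{CD}, where the filtration is given by the order of vanishing along a divisor on $X$ or on a resolution. In particular it replaces the use of the Minimal Model Program in \cite[Propositions 3.1 and 3.2]{CD}.

To prove Theorem \ref{intro_main} we filter a finite dimensional space of generators, extend multiplicatively, and apply the Leibniz rule once. The Levi decomposition, the Jacobson radical, projective normality and the Loewy length of symmetric powers, all of which appear in \cite{CD}, are not needed.

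The ingredients have precedents. The reduction to the unipotent radical is \cite[Lemma 2.3]{CD}. Generating a filtration from finitely many degrees is the approximation procedure of \cite[Section 3]{GS}, also used in \cite[Section 1.2]{CD}; the point here is that for the Loewy filtration the approximations become constant as soon as the chosen degrees generate the ring. The closest argument is that of Ito, who used the Leibniz rule to show that the \emph{socle} filtration is multiplicative \cite[Lemma A.1]{Ito}. That filtration can differ from $\scF$ even when $\scF$ is admissible. We know the contents of \cite{CD2} only through \cite{Ito}, and claim no priority for anything that overlaps with it.

We make no claim that $\hF$ destabilises. Indeed, Ito found a smooth toric Fano threefold with non-reductive automorphism group whose Loewy filtration is multiplicative, hence equal to $\hF$, and has positive Donaldson-Futaki invariant \cite[Theorem 1.3]{Ito}.

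\medskip

\noindent {\bf Notation and conventions:} We work over $\C$. In a polarised variety $(X,L)$, the variety $X$ is normal and projective and the line bundle $L$ is ample. An element of $\Aut(X,L)$ is an automorphism of $X$ with a lift to $L$; dividing by the scalars $\C^*$ affects neither the unipotent radical nor reductivity. Reductive groups may be disconnected. Results of \cite{CD,Ito} are numbered as in the arXiv versions.

\section{Preliminaries on filtrations}

The co-ordinate ring of $(X,L)$ is the finitely generated graded algebra
$$R=\bigoplus_{k\geq0}R_k,\qquad R_k=H^0(X,L^k).$$
By a \emph{filtration} we mean a decreasing chain of subspaces $\scG_iR\subset R$, indexed by $i\in\Z$. We write $\scG_iR_k=\scG_iR\cap R_k$.

\begin{definition}\cite{DWN,CD}
A filtration $\scG$ is \emph{admissible} if it has the following four properties.
\begin{itemize}
\item[(i)] It is \emph{homogeneous}: $\scG_iR=\bigoplus_k\scG_iR_k$ for all $i$.
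\item[(ii)] It is \emph{pointwise left bounded}: each $R_k$ lies in some $\scG_iR$.
\item[(iii)] It is \emph{linearly right bounded}: for some $C$ and all $k\geq1$, we have $\scG_{Ck}R_k=0$.
\item[(iv)] It is \emph{multiplicative}: $\scG_iR\cdot\scG_jR\subset\scG_{i+j}R$ for all $i,j$.
\end{itemize}
It is \emph{equivariant} if $\Aut(X,L)$ preserves each $\scG_iR$. It is \emph{trivial} if for each $k$ there is an $i$ with $\scG_iR_k=R_k$ and $\scG_{i+1}R_k=0$.
\end{definition}

\begin{definition}
An admissible filtration $\scG$ is \emph{finitely generated} if
$$\Rees(\scG)=\bigoplus_{i\in\Z}t^{-i}\scG_iR\subset R[t,t^{-1}]$$
is a finitely generated $\C[t]$-algebra.
\end{definition}

In that case $\Proj_{\C[t]}\Rees(\scG)$, with its natural $\Q$-polarisation, is a test configuration for $(X,L)$ \cite[Section 3.1]{GS}. Over $t\neq0$ it is identified with $X\times\C^*$. We call a test configuration \emph{trivial} if this identification extends to an isomorphism with $X\times\C$.

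\section{The Loewy filtration and its hull}

This section contains the proof of Theorem \ref{intro_main}. Choose $m$ such that
$$W=R_1\oplus\cdots\oplus R_m$$
generates $R$. Then $G=\Aut(X,L)$ is a closed subgroup of $GL(W)$. Let $U$ be its unipotent radical. The Lie algebra $\fu$ of $U$ acts on $R$ by derivations which preserve the degree.

\subsection{The filtration of a module}

Let $V$ be a finite dimensional $G$-module. We use two standard facts. First, representations of reductive groups are semi-simple. Second, by Kolchin's theorem, $\fu$ acts on $V$ by strictly triangular matrices in some basis. Writing $\fu^iV$ for the span of the vectors $D_1\cdots D_iv$ with $D_j\in\fu$ and $v\in V$, we therefore have $\fu^iV=0$ for $i\geq\dim V$.

\begin{definition}\cite{CD}
The \emph{Loewy filtration} of $V$ has $\scF_iV=V$ for $i\leq0$. For $i\geq0$, the term $\scF_{i+1}V$ is the smallest submodule of $\scF_iV$ with semi-simple quotient. The Loewy filtration of $R$ is $\scF_iR=\bigoplus_k\scF_iR_k$.
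\end{definition}

\begin{lemma}\label{derivations}
For $i\geq0$ we have $\scF_iV=\fu^iV$.
\end{lemma}

\begin{proof}
The $U$-invariants of a simple $G$-module form a non-zero submodule, so they are the whole module. As $G/U$ is reductive, it follows that a $G$-module is semi-simple if and only if $\fu$ annihilates it. Hence $\fu V$, which is a submodule because $U$ is normal, is the smallest one with semi-simple quotient. Now iterate.
\end{proof}

\subsection{The filtration of the co-ordinate ring}

For $i\in\Z$, define $\hF_iR$ to be the span of the products
\begin{equation}\label{products}
f_1\cdots f_r,\qquad f_j\in\fu^{i_j}W\ \text{homogeneous},\qquad i_1+\cdots+i_r\geq i.
\end{equation}
Here $r\geq 0$ and $i_j\geq0$, and the empty product is $1$. We will see that this is the multiplicative hull; in particular it does not depend on $m$.

\begin{proof}[Proof of Theorem \ref{intro_main}]
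By construction $\hF$ is homogeneous, multiplicative and equivariant, and $\hF_0R=R$. Put $N=\dim W$. A non-zero product \eqref{products} of degree $k\geq1$ has at most $k$ factors, each with $i_j<N$, so $\hF_{Nk}R_k=0$. The Rees algebra is generated over $\C[t]$ by the finite dimensional spaces $t^{-i}\fu^iW$ with $0\leq i<N$. Thus $\hF$ is admissible and finitely generated.

Applying the Leibniz rule to \eqref{products} gives
\begin{equation}\label{raise}
\fu\,\hF_iR\subset\hF_{i+1}R.
\end{equation}
Therefore $\scF_iR=\fu^iR\subset\hF_iR$ for all $i\geq0$. Conversely, if $\scG$ is multiplicative and contains $\scF$, then in \eqref{products} we have $f_j\in\scG_{i_j}R$, so the product lies in $\scG_iR$. Hence $\hF$ is the multiplicative hull of $\scF$, which proves (i).

The filtration $\scF$ is homogeneous, left bounded and equivariant by definition, and it inherits the linear bound from $\hF$. This proves (ii).

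If $G$ is reductive then $\fu=0$, so $\scF_1R=\hF_1R=0$ and both filtrations are trivial. Conversely, $\fu$ raises the index in both filtrations, by Lemma \ref{derivations} and \eqref{raise}. If either is trivial, then $\fu$ annihilates every $R_k$. Since $G\subset GL(W)$, this forces $\fu=0$, and $G$ is reductive. This completes (iii).
\end{proof}

\begin{remark}
In this notation, the proof of \cite[Lemma 2.4]{CD} uses the inclusion $\fu^iR\cdot\fu^jR\subset\fu^{i+j}R$. It would hold if $\fu$ acted by $R$-linear maps. For a derivation $D$, however, one only knows that the sum $(Df)g+f(Dg)$ lies in $\fu R$. We show in Section \ref{examples} that the two summands need not.
\end{remark}

\subsection{The associated test configuration}

Let $\scR=\Rees(\hF)$ and $\scX=\Proj_{\C[t]}\scR$. The following complement, which is not used elsewhere, shows that $\scX$ behaves as K-stability requires.

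\begin{proposition}
The normalisation of $\scX$ is trivial only if $G$ is reductive. Up to scaling its polarisation, it is unchanged when $L$ is replaced by $L^r$, for $r\geq1$.
\end{proposition}

\begin{proof}
Let $D\in\fu$. By \eqref{raise}, the locally nilpotent derivation $t^{-1}D$ of $R[t,t^{-1}]$ preserves $\scR$. It generates a $\Ga$-action on $\scX$, which lifts to the normalisation. If the normalisation is trivial, then $t^{-1}v$ is regular on $X\times\C$, where $v$ is the vector field on $X$ induced by $D$. Thus $v=0$. So $U$ acts trivially on $X$; it therefore lies in $\C^*$ and is trivial.

The map $\Aut(X,L)\to\Aut(X,L^r)$ has finite kernel. Its image has finite index, since $\Pic(X)$ has finite $r$-torsion. Hence it identifies the unipotent radicals. Let $\scR'$ be the Rees algebra of the hull for $L^r$; by minimality of that hull, $\scR'\subset\scR$. Let $A$ be the integral closure of $\scR'$ in $R[t,t^{-1}]$. It contains $R[t]$, because $f^r\in\scR'$ for homogeneous $f\in R$. The automorphisms $\exp(st^{-1}D)$, for $s\in\C$, preserve $\scR'$ and hence $A$. Taking the coefficient of $s$ gives $t^{-1}DA\subset A$. So $A$ contains every $t^{-i}\fu^iW$, and hence contains $\scR$. It follows that $\scX\to\Proj_{\C[t]}\scR'$ is finite. This morphism respects the $\C^*$-actions and the polarisations and is an isomorphism over $t\neq0$, so it identifies the normalisations.
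\end{proof}

\section{Examples}\label{examples}

We now prove Theorem \ref{intro_examples}. If $\scF$ is multiplicative, then $\scF_1R\cdot\scF_0R\subset\scF_1R$, that is, $\fu R$ is an ideal. In each example we show that it is not.

\subsection{$\pr^1\times\pr^1$ blown up at three infinitely near points}\label{surface}

Take affine co-ordinates $x,y$ on $\pr^1\times\pr^1$, and let $\Delta$ be the diagonal. Blow up $(\infty,\infty)$. Then, twice in succession, blow up the point where the proper transform of $\Delta$ meets the latest exceptional curve. Call the resulting surface $S$.

Let $H_1,H_2$ be the total transforms of $\{x=\infty\}$ and $\{y=\infty\}$, and let $E_1,E_2,E_3$ be the total transforms of the exceptional curves. These five divisors give a basis of $\Pic(S)$. The divisors
\begin{equation}\label{curves}
H_1-E_1,\quad H_2-E_1,\quad E_1-E_2,\quad E_2-E_3,\quad E_3
\end{equation}
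are irreducible curves of negative self-intersection, and their complement is the $(x,y)$-plane. The proper transform $\hat\Delta$ of $\Delta$ has self-intersection $-1$, and the function $\delta=x-y$ satisfies
\begin{equation}\label{delta}
\operatorname{div}(\delta)+H_1+H_2=\hat\Delta+E_1+E_2+E_3.
\end{equation}

\begin{lemma}\label{aut}
The identity component $\Aut^0(S)$ consists of the maps
$$(x,y)\mapsto(\alpha x+\beta,\alpha y+\beta),\qquad \alpha\in\C^*,\ \beta\in\C.$$
\end{lemma}

\begin{proof}
These maps preserve $\Delta$ and $(\infty,\infty)$. They therefore fix each centre in turn, and lift to $S$. Conversely, an element of $\Aut^0(S)$ acts trivially on the discrete group $\Pic(S)$. So it preserves the pencils $|H_1|$ and $|H_2|$, and acts on $x$ and on $y$ by M\"obius transformations. It also preserves each irreducible curve of negative self-intersection. The curves $H_1-E_1$ and $H_2-E_1$ show that both transformations fix $\infty$, and $\hat\Delta$ shows that they are equal.
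\end{proof}

Let
$$L=aH_1+bH_2-c_1E_1-c_2E_2-c_3E_3$$
be ample. By symmetry we may assume $a\leq b$. Intersecting with the curves \eqref{curves} gives $a>c_1>c_2>c_3>0$. The computation below uses only
\begin{equation}\label{ineq}
0\leq c_1,c_2,c_3<a\leq b.
\end{equation}

Regard sections as rational functions. Let $P(d,e)$ be the space of polynomials of degree at most $d$ in $x$ and at most $e$ in $y$, and put $\ell=b-a+1$. By \eqref{delta} and \eqref{ineq},
\begin{equation}\label{sandwich}
\delta^{a-1}P(1,\ell)\subset R_1,\qquad R_2\subset P(2a,2b).
\end{equation}

Since $\Aut^0(S)$ fixes the class of $L$, Lemma \ref{aut} shows that $U\cong\Ga$ is the group of translations $(x,y)\mapsto(x+\beta,y+\beta)$. These preserve the divisor $L$, so they act on sections by translating rational functions. This is the only lift of their action to $L$, because $\Ga$ has no non-trivial characters. Hence $\fu$ is spanned by
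$$D=\frac{\partial}{\partial x}+\frac{\partial}{\partial y},$$
and $D\delta=0$.

\begin{proposition}\label{notideal}
Let $f=\delta^{a-1}y^{\ell-1}$ and $g=\delta^{a-1}xy^{\ell}$. Then $f\in\scF_1R_1$ and $g\in\scF_0R_1$, but $fg\notin\scF_1R_2$.
\end{proposition}

\begin{proof}
By \eqref{sandwich}, we have $g\in R_1$ and $f=D(\delta^{a-1}y^\ell/\ell)\in DR_1$. The product
$$fg=\delta^{2a-2}xy^{2\ell-1}$$
is a homogeneous polynomial of degree $2b$ in $x,y$. Suppose that $fg=Dh$ with $h\in P(2a,2b)$. Discarding its other homogeneous parts, we may assume that $h$ is homogeneous of degree $2b+1$. Neither $x^{2b+1}$ nor $y^{2b+1}$ can occur in $h$, so $h$ vanishes on both co-ordinate axes. Integrating along the segment from $(0,-1)$ to $(1,0)$, on which $\delta=1$, we obtain
$$0=h(1,0)-h(0,-1)=\int_0^1(Dh)(s,s-1)\,ds=\int_0^1s(s-1)^{2\ell-1}\,ds<0.$$
This contradiction, together with \eqref{sandwich}, shows that $fg\notin DR_2$.
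\end{proof}

This proves Theorem \ref{intro_examples} (i). As $L$ was arbitrary, the failure persists under the convention of \cite{CD} that $L$ is very ample and projectively normal.

\subsection{Products}

A polarisation of $S\times\pr^r$ has the form $L\boxtimes\mathcal{O}(d)$, with $L$ ample and $d>0$. We have $\Aut^0(S\times\pr^r)=\Aut^0(S)\times PGL(r+1)$, so the unipotent radical is again $U$. Restriction to a slice $S\times\{q\}$ is a $U$-equivariant surjection from the co-ordinate ring $R'$ of the product to the ring $R$ of $(S,L)$. If $DR'$ were an ideal, its image $DR$ would be one too, contradicting Proposition \ref{notideal}. This proves (ii).

\subsection{An orbifold del Pezzo surface of degree $5$}

We have
$$-K_S\sim2H_1+2H_2-E_1-E_2-E_3\sim\hat\Delta+H_1+H_2,$$
so $K_S^2=5$ and $-K_S\cdot\hat\Delta=1$. It follows that $-K_S$ is nef and big, and that a curve on which it has degree zero is contracted in $\pr^1\times\pr^1$. The only such curves are therefore $E_1-E_2$ and $E_2-E_3$. Contracting them gives the anti-canonical model $S'$, a del Pezzo surface with a single $A_2$ point.

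Since $S'$ is the anti-canonical model of $S$ and $S$ is the minimal resolution of $S'$, the two surfaces have the same automorphism group. Pull-back identifies their anti-canonical rings equivariantly. For $-rK_S$ we have $a=b=2r$ and $c_1=c_2=c_3=r$, so \eqref{ineq} holds for all $r\geq1$. The proof of Proposition \ref{notideal} applies unchanged, and gives (iii).

\subsection{A smooth Fano threefold}

The last example comes from a general obstruction.

\begin{proposition}\label{divisor}
Suppose that $n=\dim X\geq2$, that $U\cong\Ga$, and that $\fu R$ is an ideal. Then $U$ fixes a prime divisor of $X$ pointwise.
\end{proposition}

\begin{proof}
Let $D$ span $\fu$. By the linear bound in Theorem \ref{intro_main}, the Jordan blocks of $D$ on $R_k$ have size at most $Nk$. Their number is $\dim R_k/DR_k$, so
$$\dim R_k/DR_k\geq\frac{\dim R_k}{Nk}\geq ck^{n-1}$$
for some $c>0$ and all large $k$. Hence the closed subscheme $\Proj(R/DR)$ of $X$ has dimension at least $n-1$. It is fixed pointwise, because $U$ acts trivially on $R/DR$.
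\end{proof}

We combine this with two published results.
\begin{itemize}
\item[(a)] There is a smooth Fano threefold $X$ of degree $22$, found by Prokhorov, with $\Pic(X)=\Z K_X$ and $\Aut^0(X)\cong\Ga$ \cite[Theorem 1.1.2]{KPS}.
\item[(b)] If $Y$ is a smooth complex projective variety and $H^0(Y,T_Y\otimes A^{-1})\neq0$ for some ample line bundle $A$, then $Y$ is a projective space \cite{Wahl}.
\end{itemize}
Give the threefold in (a) any polarisation, so that $U\cong\Ga$. Every prime divisor on $X$ is ample, so by (b) the vector field generating $U$ cannot vanish along one. By Proposition \ref{divisor}, $\fu R$ is not an ideal. This proves (iv), and completes the proof of Theorem \ref{intro_examples}.

\end{document}
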